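\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dE}{\mathsf{E}}
\newcommand{\dN}{\mathsf{N}}
\newcommand{\dS}{\mathsf{S}}
\newcommand{\dW}{\mathsf{W}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{The Schelling model on $\Z^2$:\\ complete segregation at every density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the Schelling model on the square lattice. An agent is dissatisfied unless most of its four neighbors share its type, and then tries to swap with a dissatisfied agent of the other type, chosen according to a moving distribution. We show that the model segregates completely when moves are spread out: whatever the proportions of the types, the long-run density of unlike neighbor pairs tends to zero with the largest atom of the moving distribution. In particular, if partners are chosen uniformly on a large torus, then all but a vanishing fraction of the agents end up deep inside monochromatic regions. This happens although fine patterns of stripes or rectangles are frozen under the dynamics. The main step is to prove clustering for the mean-field limit, a zero-temperature Ising model with a time-dependent bias that conserves the proportions.
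\end{abstract}

\section{Introduction}

Schelling \cite{Sch} proposed his model to show that mild individual preferences can separate a population on a large scale. His best known experiments take place on a checkerboard, where agents keep their type, look at a small fixed neighborhood, and relocate. Whether such rules produce macroscopic segregation in a large planar city is not obvious. Simulations show unlimited growth of clusters for some rules and early freezing for others \cite{DCM,VK}, and global aggregation has been argued to be an effect of small system size \cite{SVW}.

Deijfen and Hirscher \cite{DH} gave a rigorous treatment of a nearest neighbor model with swaps on $\Z$. They proved that the density of unlike neighbor pairs tends to zero when moves of any length are possible, for all proportions of the types. They left higher dimensions open, expecting similar behavior in the plane.

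The plane presents two obstacles that are absent on the line. First, a configuration of parallel stripes of width at least two contains no dissatisfied agent. Second, if the minority forms well separated rectangles, then no majority agent is dissatisfied, and again nothing can move. The second obstacle is the serious one when the proportions are unequal. An isolated cluster can never grow beyond its bounding rectangle, so large clusters cannot simply absorb the mass of small ones. We show that, when moves are spread out, the dynamics nevertheless escapes both traps, however small the minority is.

\subsection{Definition of the model}

Let $G$ be $\Z^2$ or a torus $(\Z/n\Z)^2$ with $n\geq3$. Every site holds an agent of type $+$ or $-$. Initially the types are independent, and equal to $+$ with probability $p$. An agent is \emph{dissatisfied} if at least two of its four neighbors are of the opposite type. Let $\mu$ be a probability distribution on $G$, the \emph{moving distribution}. At rate 1, a dissatisfied agent at $x$ contacts the site $y$, chosen with probability $\mu(y-x)$. The two agents swap if the one at $y$ is dissatisfied and of the opposite type, and neither of them has fewer like neighbors after the swap than before. The last condition holds automatically unless $x$ and $y$ are adjacent.

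This is the two-type model of \cite{DH} with $d=2$, except that we do not restrict the support of $\mu$. We write $\|\mu\|=\max_x\mu(x)$. The uniform distribution on the torus, which has $\|\mu\|=n^{-2}$, gives the classical rule in which the partner is drawn from the whole city.

Let $\eta_t$ be the configuration at time $t$. As in \cite{DH}, an edge joining unlike agents is called a \emph{separator}. The expected number of separators per site is
\[
s_\mu(t)=\Prob\big(\eta_t(0)\neq\eta_t(e_1)\big)+\Prob\big(\eta_t(0)\neq\eta_t(e_2)\big).
\]
A swap lowers the number of separators by the total number of like neighbors that the two agents gain. By translation invariance, $s_\mu$ is therefore non-increasing.

We also need the limiting process as $\|\mu\|\to0$. A \emph{mean-field Schelling model} is a spin system $(\sigma_t)_{t\geq0}$ on $\Z^2$, with the same initial law, in which a dissatisfied $-$ turns $+$ at rate $2d_+(t)$ and a dissatisfied $+$ turns $-$ at rate $2d_-(t)$. Here $d_\pm(t)$ is the probability that the origin is a dissatisfied $\pm$ in $\sigma_t$. Such a process is obtained in Section \ref{sec:limit}; we shall not need its uniqueness.

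\subsection{Results}

\begin{theorem}\label{main}
For every $\epsilon>0$ there are $t_\epsilon<\infty$ and $\delta>0$ with the following property. On $\Z^2$ or any torus, for every $p\in[0,1]$ and every moving distribution with $\|\mu\|\leq\delta$,
\[
s_\mu(t)\leq\epsilon\quad\text{for all }t\geq t_\epsilon .
\]
\end{theorem}

Write $B_r=\{-r,\dots,r\}^2$. Markov's inequality gives the following consequence for the classical dynamics.

\begin{corollary}\label{torus}
Let $\mu$ be uniform on the $n\times n$ torus and let $p$ be arbitrary. The final number of separators is $o(n^2)$ in probability as $n\to\infty$. Moreover, for every $r$ and every sequence $t_n\to\infty$, the fraction of sites $x$ such that $x+B_r$ is monochromatic at time $t_n$ tends to 1 in probability.
\end{corollary}

Both statements rest on the next result, which is the planar counterpart of \cite[Theorem 1.1]{DH} for the limiting process.

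\begin{theorem}\label{meanfield}
Consider a mean-field Schelling model with $p\in(0,1)$.
\begin{enumerate}[(a)]
\item For all $x,y\in\Z^2$ we have $\Prob(\sigma_t(x)\neq\sigma_t(y))\to0$ as $t\to\infty$. The law of $\sigma_t$ converges to $p\delta_++(1-p)\delta_-$, where $\delta_\pm$ are the point masses at the constant configurations.
\item Almost surely, every site changes type infinitely often.
\end{enumerate}
\end{theorem}

The proof is by contradiction. Suppose that a positive density of separators survives. At a fixed late time they are evenly spread on all large scales. We show that they cannot stay evenly spread on a given scale unless entropy is produced, and that they cannot become unevenly spread without producing a definite amount of it. Passing through $N$ dyadic scales therefore costs entropy of order $N$, while the supply is $o(N)$. All estimates must hold whatever the ratio $d_+/d_-$ does, since we have almost no control over it.

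Section \ref{sec:pre} introduces the entropy production, and Section \ref{sec:geo} bounds it from below. Periods in which $d_+/d_-$ is extreme are treated in Section \ref{sec:bias}, and the transport of separators in Section \ref{sec:transport}. Theorems \ref{meanfield} and \ref{main} are proved in Sections \ref{sec:proof} and \ref{sec:limit}, respectively.

\subsection{Extensions and further work}

\noindent\textbf{A fixed moving distribution.} Theorem \ref{main} shows that $\lim_ts_\mu(t)$ tends to zero with $\|\mu\|$. It does not decide whether this limit equals zero for a given $\mu$ of unbounded support, and we leave that question open. Our proof uses the FKG inequality, which is available only in the limit.\smallskip

\noindent\textbf{The rate.} We give no bound on $t_\epsilon$. Simulations of a closely related exchange dynamics suggest that the density of separators decays like $t^{-1/3}$; see \cite{Rut}.\smallskip

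\noindent\textbf{Higher dimensions.} For $d\geq3$ there are frozen configurations in which the two types form interlocking networks. Our planar arguments do not address these.

\subsection{Related work}

Swaps between distant agents were analyzed on the ring in \cite{BEL1,BIKK}. The rigorous results on unperturbed planar models that we know of concern neighborhoods whose size tends to infinity \cite{BEL2,HS,IKLZ,OF}. For models perturbed by noise, segregation has been established for the stationary distribution \cite{BMR,Young,Zhang}. In physics, exchanges at arbitrary distance are known as globally conserved dynamics, and have been studied numerically and heuristically \cite{Rut,SM}.

For $p=1/2$ we have $d_+=d_-$, and the mean-field model is a time change of the zero-temperature Ising model with Metropolis rates. For heat-bath rates, Nanda, Newman and Stein \cite{NNS} proved that no site fixates. Camia, De Santis and Newman \cite{CDN} proved that every limit law is supported on constant and striped configurations, and conjectured that stripes do not occur. We borrow two ideas from \cite{CDN}: Lemma \ref{turns} is a quantitative version of their bound on the number of corners, and our use of the FKG inequality for horizontal and vertical crossings follows theirs. Much of the work below is caused by the bias that appears when $p\neq1/2$.

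The entropy inequality is in the tradition of \cite{GPV,Hol}. Comparing dissipation with the growth of a length scale goes back to Kohn and Otto \cite{KO}. The exponential weights in Lemma \ref{straight} are a form of G\"artner's transformation \cite{Gar}, and Lemma \ref{diverge} uses the classical argument for bootstrap percolation \cite{Schon,vE}.

\section{Preliminaries}\label{sec:pre}

In Sections \ref{sec:pre}--\ref{sec:proof}, $\sigma$ is a mean-field model with $p\in(0,1)$ and $\nu=\nu_t$ is the law of $\sigma_t$. We write $\sigma^x$ for $\sigma$ flipped at $x$, and $A^x=\{\sigma^x:\sigma\in A\}$. The letters $C,c$ denote positive constants that may change from line to line. They never depend on time or on the scale $L$.

\subsection{Clocks, bias and strict flips}

Let $\lambda(t)=\int_0^t2(d_++d_-)$. Considering an initial singleton near which no clock rings, we get $d_\pm(t)\geq ce^{-5\lambda(t)}$. Hence $d_\pm>0$ and $\lambda$ is unbounded, and from now on we use $\lambda$ as time. Each site then carries a $+$clock and a $-$clock. These are independent Poisson processes with rates
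\[
q_+=\frac{d_+}{d_++d_-},\qquad q_-=1-q_+ .
\]
When its $\pm$clock rings, a dissatisfied site turns $\pm$.

The process is a factor of i.i.d.\ variables, hence ergodic, and its law is invariant under all lattice symmetries. Both update rules are monotone. Thus $\sigma_t$ is increasing in $\sigma_0$ and the $+$clocks and decreasing in the $-$clocks, and Harris' inequality shows that $\nu_t$ satisfies the FKG inequality. Since
\begin{equation}\label{balance}
q_+d_-=q_-d_+,
\end{equation}
we have $\Prob(\sigma_t(0)=+)=p$ for all $t$.

Define the \emph{bias} $b=\log(q_+/q_-)=\log(d_+/d_-)$ and put $\theta=e^{-|b|}$. The events defining $d_\pm$ involve five sites, so $|d_\pm'|\leq5(q_+d_-+q_-d_+)=10q_\mp d_\pm$, and
\begin{equation}\label{lip}
|b'|\leq10 .
\end{equation}
When a statement concerns a single time, or an interval on which $b$ does not change sign, \emph{we assume that $b\geq0$}. The other case follows by exchanging the types. Then $q_+\geq1/2$, $q_-=\theta q_+$ and $d_-\leq\theta$.

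A flip is \emph{upward} if it produces a $+$, and \emph{downward} otherwise. It is \emph{legal} if the site is dissatisfied. A legal flip is \emph{neutral} if the site has exactly two unlike neighbors, and \emph{strict} otherwise. A sequence of flips is a list of sites with prescribed directions, and is legal if each flip is legal when its turn comes. Neutral flips keep the number of separators, and their reversals are neutral. Strict flips remove two or four separators.

Let $s(t)$ be the expected number of separators per site, let $R(t)$ be the rate of strict flips at the origin, and put $\bar R(t)=\int_t^{t+1}R$. Then
\begin{equation}\label{energy}
2R\leq-s'\leq4R,
\end{equation}
so that $R$ is integrable.

\begin{lemma}\label{force}
Fix a sequence of flips, $j$ of which are downward. The probability that it is legal in $\sigma_t$ and contains a strict flip is at most $C\theta(t)^{-j}\bar R(t)$, where $C$ depends on the sequence.
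\end{lemma}

\begin{proof}
Take a box containing the sites involved and their neighbors. By \eqref{lip}, with probability at least $c\theta(t)^j$ the rings in this box during $[t,t+1]$ are exactly the prescribed ones, in the right order. This event is independent of $\sigma_t$. The expected number of strict flips in the box during $[t,t+1]$ is $C\bar R(t)$.
\end{proof}

\subsection{Entropy production}

On the set of configurations in which the origin is $-$ and has exactly two $+$ neighbors, define the measures
\[
\Phi^\uparrow(A)=q_+\nu(A),\qquad\Phi^\downarrow(A)=q_-\nu(A^0).
\]
They record the rates of neutral flips at the origin in the two directions. Identifying a pattern $\xi$ with its cylinder set, we put
\[
D=R+\sup_r\sum_{\xi\in\{+,-\}^{B_r}}\Big(\sqrt{\Phi^\uparrow(\xi)}-\sqrt{\Phi^\downarrow(\xi)}\Big)^2 .
\]
The sum increases with $r$, and $0<R\leq D\leq1$. For a local event $A$ and a local function $f$, the Cauchy--Schwarz inequality gives
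\begin{align}
\big|\Phi^\uparrow(A)^{1/2}-\Phi^\downarrow(A)^{1/2}\big|&\leq\sqrt{D-R},\label{hell}\\
\big|\Phi^\uparrow(f)-\Phi^\downarrow(f)\big|&\leq\sqrt D\,\big(\Phi^\uparrow(f^2)^{1/2}+\Phi^\downarrow(f^2)^{1/2}\big).\label{CS}
\end{align}
Let $H(t)\in[0,\log2]$ be the entropy per site of $\nu_t$.

\begin{lemma}\label{entropy}
For $u<v$,
\[
\int_u^vD\leq H(v)-H(u)+\int_u^vR\,\big(4+\log(1/D)\big).
\]
\end{lemma}

\begin{proof}
Let $H_\Lambda$ be the entropy of the marginal on a box $\Lambda$. For a pattern $\xi$ on $\Lambda$, let $f_x(\xi)\leq\nu(\xi)$ be the rate at which probability flows from $\xi$ to $\xi^x$. Then
\[
H_\Lambda'=\sum_{x\in\Lambda}\sum_\xi f_x(\xi)\log\frac{\nu(\xi)}{\nu(\xi^x)} .
\]
Each $x$ contributes at least $-\sum_\xi\nu(\xi^x)=-1$.

Fix $r\geq1$ and suppose that $x+B_r\subseteq\Lambda$. Add $b$ to the logarithm for upward flips and subtract it for downward flips. By \eqref{balance}, this does not change the contribution of $x$. Each term now has the form $\alpha\log(\alpha/\beta)$, where $\alpha=q_\pm\nu(\xi)$ and $\beta=q_\mp\nu(\xi^x)$. Neutral flips come in pairs, which give $(\alpha-\beta)\log(\alpha/\beta)\geq4(\sqrt\alpha-\sqrt\beta)^2$. For the strict flips, the $\alpha$'s sum to $R$ and the $\beta$'s to at most 1. By the log-sum inequality they give at least $R\log R$.

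Integrate in time, divide by $|\Lambda|$, and let first $\Lambda\uparrow\Z^2$ and then $r\to\infty$. We get
\[
H(v)-H(u)\geq\int_u^v\big(4(D-R)-R\log(1/R)\big).
\]
It remains to note that $R\log(1/R)\leq R\log(1/D)+D$.
\end{proof}

\begin{lemma}\label{path}
Suppose that a given sequence of $\ell$ flips is legal throughout a local event $A$, and let $A'$ be the image of $A$.
\begin{enumerate}[(a)]
\item If all flips are upward, then $\nu(A)\leq2\theta^\ell\nu(A')+4\ell^2D$.
\item If $j$ flips are downward, and the sequence contains a strict flip for every $\sigma\in A$, then $\nu(A)\leq2\ell^2\theta^{-j}D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the first flip be at $x$, and let $A_0$ be the part of $A$ on which it is neutral. If it is upward, then $q_+\nu(A)\leq q_+\nu(A_0)+R$. By \eqref{hell}, $\sqrt{q_+\nu(A)}\leq\sqrt{q_-\nu(A_0^x)}+\sqrt D$, and so
\[
\sqrt{\nu(A)}\leq\sqrt{\theta\nu(A_0^x)}+\sqrt{2D}.
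\]
If it is downward, we get in the same way $\sqrt{\nu(A)}\leq\theta^{-1/2}\big(\sqrt{\nu(A_0^x)}+\sqrt{2D}\big)$. Now iterate. The set that remains at the end is contained in $A'$, and is empty in case (b).
\end{proof}

\section{The geometry of separators}\label{sec:geo}

In this section time is fixed. We draw each separator as a dual edge, directed so that the $+$ is on its left. A dual vertex that meets four separators is called a \emph{checkerboard}, and there we continue by turning left. This divides the separators into directed \emph{contours}, which cross neither themselves nor each other.

A \emph{turn} is a pair of consecutive perpendicular separators of a contour. They are two sides of the unit square around a site, the \emph{inner site} of the turn. This site is dissatisfied. It is $-$ for a right turn and $+$ for a left turn. Let $\kappa$ be the expected number of turns per site, and let $\chi$ be the probability that a given dual vertex is a checkerboard.

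\subsection{Turns and checkerboards}

\begin{lemma}\label{turns}
For every integer $m\geq2$ we have $\kappa\leq12/m+C(m)\theta^{-m^4}D$.
\end{lemma}

\begin{proof}
Call a dual vertex \emph{unstable} if some legal sequence of at most $m^4$ flips within distance $m^2+1$ of it contains a strict flip. By Lemma \ref{path}(b), this has probability at most $C(m)\theta^{-m^4}D$. Consider a turn at a vertex $v$ that is not unstable. Let $\gamma$ be the piece of its contour with $m^2$ separators on either side of $v$.

The piece $\gamma$ uses only two directions. Otherwise it would contain a straight segment preceded and followed by steps in opposite directions. The sites on the inner side of this segment could be flipped one after another, and the last flip would be strict.

Next, the two parts into which $\gamma$ cuts its bounding rectangle are monochromatic. By symmetry, let $\gamma$ join the upper left and lower right corners, and let $Y$ be the part above $\gamma$. Suppose that the sites of $Y$ along $\gamma$ are $-$; the other case is the same. If $Y$ contains a $+$, choose one, $z$, with minimal coordinate sum. Then $z$ does not border $\gamma$, so its left neighbor lies in $Y$. Flip the sites of $Y$ that are strictly left of $z$ and not above it, in order of increasing coordinate sum. Each has $+$ neighbors to the left and below when it is flipped. The last one has $z$ as a third $+$ neighbor, contradicting the choice of $v$.

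Consider first those turns for which one half of $\gamma$ contains fewer than $2m$ further turns. Let such a turn send unit mass to each of the $m^2$ separators in that half. A separator receives at most $2m$ from each side. By mass transport, these turns have density at most $8/m$.

For the remaining turns, the bounding rectangle extends at least $m$ from $v$ in all four directions. Its interior contains no separators other than those of $\gamma$. Hence an $m\times m$ block of dual vertices that contains such a turn contains at most $4m$ turns in all. These turns have density at most $4/m$.
\end{proof}

\begin{lemma}\label{checker}
Let $k\geq1$ and $L\geq2$. If $D\leq\theta^{2k+101}L^{-2}$, then $\chi\leq C(k)\theta^{k+1}L^{-6/5}$.
\end{lemma}

\begin{proof}
Give each of the four quadrants at a checkerboard coordinates $(i,j)$ with $i,j\geq1$, where $(1,1)$ is the site at the vertex. Call the checkerboard \emph{perfect} if each quadrant is monochromatic on $[1,r]^2$, with $r$ to be chosen.

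If it is not perfect, take a site $(i,j)$ of the wrong type, with $i+j$ minimal over all four quadrants. Say $i\geq2$. The sites of $[1,i-1]\times[1,j]$ in that quadrant can be flipped in order of increasing coordinate sum, and the last flip is strict. By Lemma \ref{path}(b), an imperfect checkerboard has probability at most $Cr^6\theta^{-r^2}D$.

Let $A$ be the event of a perfect checkerboard with a given one of the two orientations. On $A$, any two Young diagrams $\lambda,\lambda'\subseteq[1,r]^2$ in the two $-$ quadrants can be flipped upward. By Lemma \ref{path}(a), the image of $A$ has probability at least $\frac12\theta^{-|\lambda|-|\lambda'|}(\nu(A)-16r^4D)$. These images are disjoint. With $Z_r=\sum_\lambda\theta^{-|\lambda|}$, we conclude that
\[
\chi\leq4Z_r^{-2}+Cr^6\theta^{-r^2}D .
\]
Let $r\geq10$ be minimal with $Z_r\geq L^{3/5}\theta^{-(k+1)/2}$. Since $Z_r\geq\max(2^r,\theta^{-r^2})$, we have $r\leq C(k)\log L$. If $r>10$, then $\theta^{-r^2}\leq Z_{r-1}^{1.21}\leq L^{3/4}\theta^{-k-1}$. In all cases $\theta^{-r^2}\leq L^{3/4}\theta^{-k-100}$, and the claim follows.
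\end{proof}

\subsection{Straight contours}

Fix integers $k\geq1$ and $L\geq10k$, and put
\[
y_*=\min\{L/10,\ (\log2)/|b|\},
\]
so that $\theta^{y_*}\geq1/2$. Consider a separator directed east. Let $a_0=\dE,a_1,a_2,\dots$ be the directions of the successive separators of its contour, and let $T=\min\{j:a_j=\dW\}$. Its \emph{track} consists of the separators with index $0\leq j<\min(T,10L)$. Let $y$ and $z$ be the numbers of $\dS$-steps and $\dN$-steps in the track. We call the track \emph{irregular} if one of the following holds:
\begin{enumerate}[(i)]
\item $T\leq10L$ and $a_{T-1}=\dS$;
\item $y>y_*$;
\item $T\leq10L$, $a_{T-1}=\dN$ and $z\leq k+2y_*$.
\end{enumerate}
Rotating and reflecting this definition gives every separator two tracks, one in each direction. In each of them, $y$ counts the steps towards the $-$ side.

\begin{lemma}\label{straight}
The expected number of irregular tracks per site is at most
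\[
C_0\big(\kappa+\theta^{-k-1}L(\sqrt D+\chi)\big),
\]
where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
By symmetry, it suffices to consider a fixed horizontal dual edge. We restrict all expectations to the event that it is a separator directed east.

Call a flip \emph{simple} if it is neutral and no corner of its unit square is a checkerboard, either before or after the flip. A simple flip at the inner site of a turn exchanges two consecutive directions and leaves the rest of the contour intact. Its reversal is also simple. By \eqref{hell}, legal flips that are not simple occur at rate at most $C(\chi+D)$ per site.

Let $1\leq j<10L$ and let $\mathsf{XY}$ be one of the right turns $\dE\dS$ and $\dN\dE$. Let $g$ be a $[0,1]$-valued function of $(a_i)_{i\leq\min(T,10L)}$ that vanishes when $T<j$, and does not change when a simple flip exchanges $a_j$ and $a_{j+1}$. We claim that
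\begin{equation}\label{flux}
\Big|\E\Big[g\big(\one_{\{a_ja_{j+1}=\mathsf{XY}\}}-\theta\one_{\{a_ja_{j+1}=\mathsf{YX}\}}\big)\Big]\Big|\leq J:=C(\sqrt D+\chi).
\end{equation}
To see this, multiply by $q_+\geq1/2$, sum over the position of the inner site of the turn, and translate that site to the origin. The initial separator is recovered by going $j$ steps back along the contour. Simple flips then contribute $\Phi^\uparrow(f)-\Phi^\downarrow(f)$ for a local function $0\leq f\leq1$, which is at most $2\sqrt D$ in absolute value by \eqref{CS}. The other flips contribute at most $C(\chi+D)$.

\emph{Cases (i) and (ii).} Let $y_j$ be the number of $\dS$-steps among $a_1,\dots,a_j$, and put $\omega_j=\theta^{y_{j-1}}\one_{\{a_j=\dS,\,j<T\}}$. Opposite directions never follow each other. With $g=\theta^{y_{j-1}}\one_{\{T\geq j\}}$, checking the possible values of $a_ja_{j+1}$ gives
\[
g\big(\one_{\{a_ja_{j+1}=\dE\dS\}}-\theta\one_{\{a_ja_{j+1}=\dS\dE\}}\big)=\omega_{j+1}-\theta\omega_j+\theta\omega_j\one_{\{a_{j+1}=\dW\}} .
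\]
Sum \eqref{flux} over $j<i$, where $i\leq10L$, and use $\E\omega_1\leq\kappa$. This yields
\[
\E\Big[\omega_i+(1-\theta)\sum_{j<i}\omega_j+\theta\sum_{j<i}\omega_j\one_{\{a_{j+1}=\dW\}}\Big]\leq\kappa':=\kappa+10LJ .
\]
All terms are non-negative, so $\E\omega_i\leq\kappa'$. For $i=10L$ we have $\sum_{j<i}\omega_j=1+\theta+\dots+\theta^{y-1}$, and the inequality gives
\[
\E\big[1-\theta^y+\theta^y\one_{\{\text{(i) holds}\}}\big]\leq\kappa'.
\]
Hence (i) has probability at most $\kappa'$, and $\Prob(\theta^y<1/2)\leq2\kappa'$. If $\theta^y\geq1/2$ and $y>L/10$, then $\sum_{j<10L}\omega_j\geq L/20$. This has probability at most $200\kappa'$. So (ii) has probability at most $202\kappa'$.

\emph{Case (iii).} Let $A$ be the event in (iii) and put $r=k+2y_*$. Let $z_j$ be the number of $\dN$-steps among $a_1,\dots,a_j$, and put $\psi_j=\theta^{-z_{j-1}}\one_{\{a_j=\dN\}}$. A simple flip that exchanges $\dN$ and $\dE$ before index $T$ cannot involve $a_{T-1}$, since $\dE$ is never followed by $\dW$. It therefore preserves $A$. So \eqref{flux} applies, for the turn $\dN\dE$, with $g=\theta^{r-z_{j-1}}\one_A\one_{\{T>j+1\}}$. On $A$ we have
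\[
\sum_{j=1}^{T-2}\theta^{-z_{j-1}}\big(\theta\one_{\{a_ja_{j+1}=\dE\dN\}}-\one_{\{a_ja_{j+1}=\dN\dE\}}\big)
=\sum_{j=1}^{T-2}(\theta\psi_{j+1}-\psi_j)=\theta-\theta\psi_1 .
\]
The last equality holds because the non-zero $\psi_j$ with $j<T$ are $1,\theta^{-1},\dots,\theta^{1-z}$, the last of them being $\psi_{T-1}$. It follows that
\[
\Prob(A)\leq\E\psi_1+10L\theta^{-r-1}J\leq\kappa+40L\theta^{-k-1}J.\qedhere
\]
\end{proof}

A \emph{run} is a maximal interval of $+$ sites in a row or a column. It is \emph{short} if it has at most $k$ sites. A short run is bounded by two separators, which together have four tracks. We say that $B_{3L}$ is \emph{crossed} if a piece of a contour, separating only sites of $B_{3L}$, joins two opposite sides of it.

\begin{lemma}\label{cross}
\begin{enumerate}[(a)]
\item If a short run meets $B_{L+1}$ and none of its four tracks is irregular, then $B_{3L}$ is crossed.
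\item The probability that $B_{3L}$ is crossed is at most $1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let the run be vertical, and measure heights from its lower end. Consider the two tracks going right. By (ii), the lower one never goes below $-y_*$ and the upper one never goes above $k+y_*$. By symmetry, suppose that the lower track traverses no more columns than the upper one. Contours do not cross, so the lower track never goes above $k+y_*$ either. It thus has $z\leq k+2y_*$, and (i) and (iii) show that $T>10L$. It therefore traverses at least $10L-k-3y_*\geq5L$ columns, and so does the upper track. Over these columns both stay at heights in $[-y_*,k+y_*]$. The same holds to the left, and so $B_{3L}$ is crossed.

(b) Let $A_1$ and $A_2$ be the events that a nearest neighbor path of $+$ sites joins the sides of $B_{3L}$ horizontally and vertically, respectively. Suppose that a contour crosses horizontally. Since contours turn left at checkerboards, the $+$ sites along it form such a path, so $A_1$ holds. No path of $+$ sites can cross the contour, so $A_2$ fails. A vertical crossing is symmetric. With $\pi=\nu(A_1)=\nu(A_2)$, the FKG inequality gives $\nu(A_1\triangle A_2)\leq2(\pi-\pi^2)\leq1/2$.
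\end{proof}

\subsection{A lower bound on the entropy production}

From here until the proof of Theorem \ref{meanfield}(a) is complete, we assume for contradiction that
\[
s_*:=\lim_{t\to\infty}s(t)>0 .
\]
Constants may now depend on $s_*$. Give the two edges from $x$ to $x+e_1$ and $x+e_2$ the weight $L^{-4}(L-|x_1|)_+(L-|x_2|)_+$, and let $X_L(\sigma)$ be the total weight of the separators. Then $0\leq X_L\leq2$ and $\E X_L(\sigma_t)=s(t)$. Put
\[
V_L(t)=\E\big(X_L(\sigma_t)-s_*\big)^2,\qquad v_*=s_*^2/16 .
\]
The inequality $V_L\leq v_*$ expresses that the separators are evenly spread on scale $L$.

\begin{proposition}\label{static}
There are integers $K>k\geq1$ and $L_0$, depending only on $s_*$, such that the following holds whenever $L\geq L_0$ and $V_L(t)\leq v_*$.
\begin{enumerate}[(a)]
\item $D(t)\geq c\,\theta(t)^KL^{-2}$.
\item If $\theta(t)\leq L^{-3}$, then $\theta(t)^{k+1}\leq C\bar R(t)$.
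\end{enumerate}
\end{proposition}

\begin{proof}
Let $k=\lceil128/s_*\rceil$. Each separator bounds exactly one run, and those that bound a run that is not short have density at most $4/k$. With probability at least $7/8$, their total weight is therefore at most $s_*/4$. By Chebyshev's inequality, $X_L\geq s_*/2$ with probability at least $3/4$. Together with Lemma \ref{cross}(b), this shows that the following event $A$ has probability at least $1/8$: the box $B_{3L}$ is not crossed, and the separators bounding short runs have total weight at least $s_*/4$.

(a) On $A$, every short run meeting $B_{L+1}$ has an irregular track, by Lemma \ref{cross}(a). Each track belongs to one run, which has two separators. Lemma \ref{straight} thus gives
\[
s_*/32\leq2C_0\big(\kappa+\theta^{-k-1}L(\sqrt D+\chi)\big).
\]
Let $K=\max(m^4,2k+101)$, and suppose that $D<c\theta^KL^{-2}$ with $c\leq1$. By Lemmas \ref{turns} and \ref{checker}, the right-hand side is at most
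\[
2C_0\big(12/m+C(m)c+\sqrt c+C(k)L^{-1/5}\big).
\]
This is a contradiction if we choose $m$ large, then $c$ small and $L_0$ large.

(b) We have $d_-\leq\theta\leq L^{-3}$. So for $L_0$ large, with probability at least $1/16$, the event $A$ holds and $B_{4L}$ contains no dissatisfied $-$. In this case, take a short run meeting $B_{L+1}$, say vertical. In an adjacent column, the sites beside the run are either all $-$, or form a run with the same end points. Any other pattern contains a dissatisfied $-$. The run thus extends sideways as a rectangle. Since $B_{3L}$ is not crossed, this rectangle ends within $B_{4L}$ on one side. Its last column can be flipped downward site by site, and the last flip is strict. There are at most $CL^2$ possible positions for this column, so Lemma \ref{force} gives $1/16\leq CL^2\theta^{-k}\bar R$. Finally, $L^2\theta\leq1$.
\end{proof}

\section{Strong bias}\label{sec:bias}

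When $\theta$ is very small, the logarithm in Lemma \ref{entropy} is too costly, and we argue with the clocks directly.

Fix $m\geq2$, a box $\Lambda$, and a time interval $[u,v]$ on which $b\geq0$. A \emph{round} is completed when the $+$clock of every site of $\Lambda$ has rung, and then a new round starts. The probability that fewer than $m$ rounds are completed in a period of length $w$ is at most $Ce^{-cw}$. A \emph{pause} is a period with no ring of a $-$clock in $\Lambda$, during which $m$ rounds are completed. A \emph{chain} consists of $m$ consecutive rings of $-$clocks in $\Lambda$ with no pause between them.

Recall that $q_-\leq\theta$, and that the $+$clocks are independent of the $-$clocks. The expected number of chains in $[u,v]$ is thus at most
\begin{equation}\label{chain}
C\int_{u<t_1<\dots<t_m<v}\prod_{i=1}^m\theta(t_i)\prod_{i=1}^{m-1}e^{-c(t_{i+1}-t_i)}\,dt_1\cdots dt_m\leq C\int_u^v\theta^m ,
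\end{equation}
where we used $\prod_i\theta(t_i)\leq\sum_i\theta(t_i)^m$. By \eqref{lip}, $\theta(t)\leq\theta(v)^\gamma e^{10\gamma(v-t)}$ for $t\leq v$ and every $\gamma\in(0,1]$. For $\gamma$ small, the probability that a $-$clock in $\Lambda$ rings during $[u,v]$, and that its ring is not followed by a pause before time $v$, is therefore at most
\begin{equation}\label{last}
C\int_u^v\theta(t)e^{-c(v-t)}\,dt\leq C\theta(v)^\gamma .
\end{equation}
Write $\Delta(u,v)=\Prob(\sigma_u(0)\neq\sigma_v(0))$.

\begin{lemma}\label{still}
For every $m\geq2$ there are $C$ and $\gamma\in(0,1]$ such that, if $b$ does not change sign on $[u,v]$,
\[
\Delta(u,v)\leq C\int_u^v(R+\theta^m)+C\theta(v)^\gamma .
\]
\end{lemma}

\begin{proof}
The density of $+$ is constant, so $\Delta(u,v)=2\Prob(\sigma_u(0)=+,\sigma_v(0)=-)$. Take $\Lambda=B_m$. Suppose that during $[u,v]$ there is no strict flip in $\Lambda$ and no chain, and that the event in \eqref{last} fails. It suffices to show that every downward flip at the origin is then reversed by time $v$.

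Number the rings of $-$clocks in $\Lambda$, starting with the one causing this flip and stopping at the next pause. There are fewer than $m$ of them, and the pause is completed by time $v$. We claim that if the $i$th ring flips a site $x$ with $\|x\|_1<i$, then $x$ is $+$ after $m-i$ rounds of the pause. We use downward induction on $i$. The flip is neutral, so $x$ has two $+$ neighbors at that moment, and they lie in $\Lambda$. Each of them either stays $+$ throughout, or is flipped by a ring $i'>i$. In the latter case it is $+$ again after $m-i'\leq m-i-1$ rounds, and remains so during the pause. Hence $x$ is $+$ after one more round. The case $i=1$ is what we wanted.
\end{proof}

The next lemma is what excludes a final state made of rectangles.

\begin{lemma}\label{diverge}
For every $m\geq2$ we have $\int_0^\infty\theta^m=\infty$.
\end{lemma}

\begin{proof}
Suppose that the integral is finite. By \eqref{lip}, $\theta\to0$, and we may assume that $b\geq0$ from some time $u$ on. Partition $\Z^2$ into $m\times m$ blocks. Call a block $\Lambda$ a \emph{seed} if it is entirely $+$ at time 0, none of its $-$clocks rings before time $u$, and it has no chain after time $u$. Blocks are seeds independently. By \eqref{chain}, they are so with positive probability if $u$ is large.

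A block with fewer than $m$ sites of type $-$ has a row and a column that are entirely $+$. A $-$ site of the block closest to their intersection is dissatisfied. Hence a pause makes such a block entirely $+$. By induction over pauses, a seed is entirely $+$ at the end of each pause. By \eqref{last}, the probability that a given block is a seed but is not entirely $+$ at time $t$ tends to 0 as $t\to\infty$.

Now start from the union of the seeds, and repeatedly add sites with at least two neighbors in the set. A block gets filled once it has a filled horizontal and a filled vertical neighbor block. With positive probability, the central block is a seed, and for every concentric square of blocks, each of the four rows of blocks bordering it contains a seed. On this event all of $\Z^2$ is filled. By ergodicity, this happens almost surely. So for $r$ large, the seeds contained in $B_r$ suffice to fill the origin with probability close to 1.

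Fix such an $r$ and let $t\to\infty$. With probability tending to 1, all seeds in $B_r$ are entirely $+$, and, since $d_-\leq\theta$, no $-$ in $B_r$ is dissatisfied. Then $\sigma_t$ is $+$ on the set filled by these seeds. Hence $\Prob(\sigma_t(0)=+)\to1$, contradicting $p<1$.
\end{proof}

\section{Transport of separators}\label{sec:transport}

We next bound the rate at which $V_L$ can change. To match Proposition \ref{static}(a), the bound has to contain the factor $\theta^K$. We gain this factor by smoothing the configuration before counting separators. This hides flips that merely remove and restore the corner of a rectangle.

\begin{lemma}\label{transport}
For every $L\geq L_0$ there is a locally Lipschitz function $\Psi_L(t)$ such that
\begin{enumerate}[(a)]
\item $|\Psi_L-V_L|\leq C(\bar R+1/L)$;
\item $|\Psi_L'|\leq C(R+\bar R)+C(\sqrt{\theta^KD}+D)/L$ almost everywhere;
\item $|\Psi_L(v)-\Psi_L(u)|\leq C\Delta(u,v)$ if $\theta\leq1/e$ on $[u,v]$.
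\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=(X_L-s_*)^2$, so that $V_L=\E F(\sigma_t)$. Only flips in $B_{L+1}$ affect $F$. Any flip changes it by at most $CL^{-2}$. A neutral flip removes two separators and creates two others nearby, and so changes it by at most $CL^{-3}$. By \eqref{CS},
\begin{equation}\label{plain}
|V_L'|\leq C(R+\sqrt D/L).
\end{equation}
Let $\beta$ be the map that flips all dissatisfied $-$ sites simultaneously, and put $F^+=F\circ\beta^K$. Define $F^-$ in the same way with the types exchanged. With $\zeta=\min(|b|,1)$, set
\[
\Psi_L=\zeta\,\E F^{\pm}(\sigma_t)+(1-\zeta)V_L,
\]
where the sign is that of $b$. The function $F^+$ depends on at most $CL^2$ sites, and a flip changes it by at most $CL^{-2}$. This gives (c).

Assume that $b\geq0$. Let $U_x$ be the event that some legal sequence of upward flips in $x+B_{3K}$ contains a strict flip. Let $W_x$ be the event that there is a legal sequence of $K$ upward flips in $x+B_{3K}$. By Lemmas \ref{force} and \ref{path}(a),
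\[
\nu(U_x)\leq C\bar R,\qquad\nu(W_x)\leq C(\theta^K+D).
\]
The configuration $\beta^K\sigma$ is reached from $\sigma$ by legal flips. A given site is flipped with probability at most $Cd_-$, and its flip can be strict only on $U_x$. Hence
\begin{equation}\label{close}
|\E F^+(\sigma_t)-V_L|\leq C(d_-/L+\bar R),
\end{equation}
which gives (a).

Consider now a neutral upward flip at $x$. We have $\sigma\leq\sigma^x\leq\beta\sigma$, and so
\[
\beta^K\sigma\leq\beta^K(\sigma^x)\leq\beta^{K+1}\sigma .
\]
Thus $\beta^K(\sigma^x)$ arises from $\beta^K\sigma$ by legal upward flips in $x+B_K$. Unless $\sigma\in U_x$, they are all neutral. If there is any such flip, then some site of $x+B_K$ turns $+$ only in step $K+1$. This site has a neighbor that turned $+$ in step $K$, and so on, which implies that $\sigma\in W_x$. We conclude that
\[
|F^+(\sigma^x)-F^+(\sigma)|\leq CL^{-3}\one_{W_x}(\sigma)\quad\text{for }\sigma\notin U_x .
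\]

We can now bound the contribution of a site $x$ to the derivative of $\E F^+(\sigma_t)$. Strict flips contribute at most $CRL^{-2}$. Neutral flips from $\sigma\in U_x$ to $\sigma^x$ occur at rate at most $C\bar R$. So do their reversals, by Lemma \ref{force} with $j=1$. These flips contribute at most $C\bar RL^{-2}$. By \eqref{CS} and \eqref{hell}, the remaining neutral flips contribute at most
\[
CL^{-3}\sqrt D\,\big(\sqrt{\nu(W_x)}+\sqrt D\big)\leq CL^{-3}\big(\sqrt{\theta^KD}+D\big).
\]
Summing over $x$ shows that $\E F^+(\sigma_t)$ satisfies the bound in (b).

This proves (b) when $b>1$. When $0\leq b\leq1$ we have $\theta\geq1/e$, so \eqref{plain} is also of the required form. It remains to bound the term containing $\zeta'$. By \eqref{CS}, $|d_\pm'|\leq C\sqrt D$. Since $d_-\leq d_+$, this gives $|b'|d_-\leq C\sqrt D$. By \eqref{close} and \eqref{lip}, the term is at most $C(\sqrt D/L+\bar R)$.
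\end{proof}

\section{Clustering in the mean-field model}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{meanfield}]
We keep the assumption $s_*>0$. Let $\epsilon>0$ be small, and choose $t_0$ with $\int_{t_0}^\infty R\leq\epsilon$. Then $\int_{t_0}^\infty\bar R\leq\epsilon$ and $\bar R\leq\epsilon$ on $[t_0,\infty)$. By \eqref{energy}, $s(t_0)-s_*\leq4\epsilon$. The mean ergodic theorem now shows that $V_L(t_0)\leq v_*/2$ for all large $L$. Let $N$ be a large integer. The constants below depend on neither $\epsilon$ nor $N$.

For $N<j\leq2N$, let
\[
\tau_j=\inf\{t\geq t_0:V_{2^j}(t)>v_*\},\qquad\tau=\max_j\tau_j .
\]
For $t_0\leq t<\tau$, let $\ell(t)=\min\{2^j:\tau_j>t\}$, which is at most $4^N$. Put $\rho=2^{-6N}$. Applying Proposition \ref{static} on scale $\ell(t)$, we get on $[t_0,\tau)$ that
\begin{equation}\label{lower}
D\geq c\,\theta^K\ell^{-2},\qquad\text{and}\qquad\theta^{k+1}\leq C\bar R\ \text{ if }\theta\leq\rho .
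\end{equation}

\emph{Step 1: removing the periods of extreme bias.} Let $\gamma$ be given by Lemma \ref{still} with $m=k+1$, and put $\rho'=2^{-(6K+5)N/\gamma}$. Fix a finite $t_1\in(t_0,\tau]$. Consider the components of $\{t\in[t_0,t_1]:\theta(t)<\rho\}$ that contain a time with $\theta\leq\rho'$. In each of them, take the closed interval from the first to the last such time. Call these intervals $[u_1,v_1],\dots,[u_M,v_M]$, let $O$ be the rest of $[t_0,t_1]$, and put
\[
I=\int_OD .
\]
Note that $\theta>\rho'$ on $O$.

Between two of the intervals, $\theta$ rises from $\rho'$ to $\rho$. By \eqref{lip}, it spends a time at least $c$ in $[\rho/2,\rho]$ on the way. By \eqref{lower}, $M\leq1+C2^{(6K+4)N}I$, and so $M(\rho')^\gamma\leq C2^{-N}(1+I)$. Write $\Delta_i=\Delta(u_i,v_i)$. Lemma \ref{still} and the second part of \eqref{lower} give
\begin{equation}\label{changes}
\sum_i\Delta_i\leq C\epsilon+C2^{-N}(1+I).
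\end{equation}

\emph{Step 2: the supply of entropy.} Each of $\sigma_{u_i}$ and $\sigma_{v_i}$ is determined by the other together with the set where they differ. Hence $|H(v_i)-H(u_i)|$ is at most the entropy of a Bernoulli variable with mean $\Delta_i$. This is at most
\[
\Delta_i\big(1+\log(1/\Delta_i)\big)\leq\Delta_i\big(1+\log(1/\rho')\big)+\rho'\leq CN\Delta_i+\rho'.
\]
On $O$ we have $\log(1/D)\leq CN$, by \eqref{lower}. Apply Lemma \ref{entropy} to each interval of $O$ and add up. Using \eqref{changes}, we obtain
\[
I\leq\log2+CN\epsilon+CN2^{-N}(1+I).
\]
For $N$ large, it follows that
\begin{equation}\label{supply}
I\leq3+CN\epsilon .
\end{equation}
This bound does not depend on $t_1$. Together with \eqref{lower}, it bounds $\int_{t_0}^{t_1}\theta^K$ uniformly in $t_1$. By Lemma \ref{diverge}, $\tau$ must therefore be finite, and we take $t_1=\tau$.

\emph{Step 3: the demand for entropy.} For each $j$, the function $V_{2^j}$ increases by at least $v_*/2$ between $t_0$ and $\tau_j$. By Lemma \ref{transport}(a), $\Psi_{2^j}$ increases by at least $v_*/2-C\epsilon-C2^{-N}$. Its total change over the intervals $[u_i,v_i]$ completed before $\tau_j$ is at most $C\sum_i\Delta_i$, by Lemma \ref{transport}(c). If $\tau_j$ lies in one of the intervals, then that part contributes at most $C\epsilon+C\rho^\gamma$, by Lemma \ref{still} and \eqref{lower}. On $O$ we use Lemma \ref{transport}(b), noting that $\sqrt{\theta^KD}+D\leq C\ell D$ by \eqref{lower}.

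Choose $\epsilon$ small and then $N$ large. By \eqref{changes} and \eqref{supply}, the error terms then add up to at most $v_*/4$, and we are left with
\[
\frac{v_*}4\leq C\int_O\one_{\{t<\tau_j\}}\frac{\ell(t)}{2^j}\,D(t)\,dt .
\]
If $t<\tau_j$, then $2^j\geq\ell(t)$. Hence $\sum_j\one_{\{t<\tau_j\}}\ell(t)2^{-j}\leq2$. Summing over the $N$ values of $j$ gives
\[
Nv_*/4\leq CI\leq C(3+CN\epsilon).
\]
For $\epsilon$ small and $N$ large, this is false. We conclude that $s_*=0$.

Part (a) now follows from a union bound along a path from $x$ to $y$, and from the fact that $\Prob(\sigma_t(0)=+)=p$.

For (b) we argue as in \cite{DH}. Suppose that the origin is eventually $+$ with positive probability. By ergodicity, for $r$ large, some site of $B_r$ is eventually $+$ with probability close to 1. By (a), $B_r$ is monochromatic at time $t$ with probability tending to 1. Hence $\Prob(\sigma_t(0)=+)\to1$, which is impossible. The same applies to type $-$.
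\end{proof}

\section{Spread-out moving distributions}\label{sec:limit}

We return to the swap model and to the original time scale.

\begin{lemma}\label{limit}
Consider a sequence of Schelling models with $\|\mu_i\|\to0$ and $p_i\to p$. Along a subsequence, the laws of $\eta_t$ converge locally, for every $t$, to those of a mean-field Schelling model with density $p$.
\end{lemma}

\begin{proof}
If the models live on tori, their sides tend to infinity, since $\|\mu\|\geq n^{-2}$. We drop the index $i$. Give each pair $\{x,y\}$ a clock of rate $\bar\mu(x,y)=\mu(y-x)+\mu(x-y)$, at whose rings a swap is attempted. Put
\[
Z_x^\pm=\sum_y\bar\mu(x,y)\one_{\{y\text{ is a dissatisfied }\pm\}} .
\]
For a local function $f$, the generator applied to $f$ equals
\[
\sum_x\one_{\{x\text{ is dissatisfied}\}}\,Z_x^{-\eta(x)}\big(f(\eta^x)-f(\eta)\big)+O(\|\mu\|).
\]
The error comes from pairs that are adjacent or lie within the support of $f$.

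We show that $Z_x^\pm$ is concentrated. Start from $y$ and its neighbors at time $t$ and go backwards in time. Whenever the clock of a pair meeting the current set rings, add both sites of the pair and their neighbors. The resulting set $\mathcal C_y$ has expected size at most $5e^{20t}$. The rings encountered, and the initial types in $\mathcal C_y$, determine whether $y$ is a dissatisfied $\pm$ at time $t$. The explorations from $y$ and $z$ can be coupled with independent ones until they meet. So the covariance of the corresponding indicators is at most $C\,\Prob(\mathcal C_y\cap\mathcal C_z'\neq\emptyset)$, where the prime denotes an independent copy. By translation invariance, the sum of these probabilities over $z$ is at most $(\E|\mathcal C_0|)^2$. Hence
\[
\operatorname{Var}Z_x^\pm\leq Ce^{40t}\|\mu\| .
\]
Moreover, $\E Z_x^\pm$ is twice the probability that the origin is a dissatisfied $\pm$.

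The functions $t\mapsto\E f(\eta_t)$ are Lipschitz, uniformly along the sequence. Take a subsequence along which they converge for all local $f$, and let $\nu_t$ be the limit laws. By the above, $(\nu_t)$ solves the forward equation of the spin system with rates $2d_\pm(t)$, where $d_\pm(t)$ is computed from $\nu_t$.

For given rates, this linear equation has only one solution with a given initial law. Indeed, the generator maps a function of $m$ sites, bounded by 1, to a sum of $m$ functions of at most $m+4$ sites, each bounded by 4. Iterating $j$ times, the expectations of such a function under two solutions differ by at most $2(4t)^j\prod_{i<j}(m+4i)/j!$. This tends to 0 for $t<1/16$, and the argument can be repeated on successive time intervals. So $\nu_t$ is the law of the spin system at time $t$, and this system is a mean-field Schelling model.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
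Suppose that the statement fails for some $\epsilon>0$. Then there are models with $\|\mu_i\|\to0$ and times $t_i\to\infty$ such that $s_{\mu_i}(t_i)>\epsilon$. Since $s_{\mu_i}$ is non-increasing, we have $4p_i(1-p_i)=s_{\mu_i}(0)>\epsilon$. We may thus assume that $p_i\to p\in(0,1)$. For the same reason, $s_{\mu_i}(t)>\epsilon$ for every fixed $t$ and all large $i$. Lemma \ref{limit} then yields a mean-field model whose density of separators is at least $\epsilon$ at all times. This contradicts Theorem \ref{meanfield}(a).
\end{proof}

\end{document}
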